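\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,hyperref,fullpage}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{define}[thm]{Definition}

\def\F{{\mathbb F}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\hZ{\hat{\mathbb Z}}
\def\cN{{\mathcal N}}
\def\cM{{\mathcal M}}
\def\cB{{\mathcal B}}
\def\cR{{\mathcal R}}
\def\cT{{\mathcal T}}
\def\Ind{{\mathbf 1}}
\def\eps{\varepsilon}
\def\Gr{\operatorname{Gr}}
\def\GL{\operatorname{GL}}
\def\fin{f_{\mathrm{in}}}
\def\fout{f_{\mathrm{out}}}

\begin{document}

\title{Sharp maximal bounds for $k$-flats in $\hZ^n$:\\ $(n,k)$-Besicovitch sets exist exactly for $k\le 2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
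\maketitle

\begin{abstract}
We find all exponents for which the maximal operator of $k$-flats over the profinite integers is bounded. For finite $r$, it maps $L^r(\hZ^n)$ to $L^s$ if and only if $k\ge3$, $r>(n-1)/(k-1)$ and $s\le kr$. We also prove the restricted type estimate at the corner of this range. This gives, up to constants, the least measure of a set having a prescribed intersection with a $k$-flat in every direction. For $k=2$ we exhibit a compact null set containing a flat in every direction, so the profinite half of a theorem of Dhar has to be corrected. Over $\Z_p$ we strengthen Dhar's theorem: for all $k\ge2$, $r>n/k$ and $s\le kr$ the norm of the operator tends to $1$ as $p\to\infty$, and we determine the rate.
\end{abstract}

\section{Introduction}

A compact subset of $\R^n$ can hold a unit segment in each direction and still be null, as Besicovitch~\cite{Bes} discovered. Nothing of the kind is expected for disks of dimension $k\ge2$. Bourgain~\cite{Bou} confirmed this when $k$ is at least logarithmic in $n$, and Oberlin~\cite{Obe} proved corresponding maximal estimates; see \cite{Li} for recent work. This paper concerns the same question over the $p$-adic integers $\Z_p$ and over the profinite integers $\hZ=\prod_p\Z_p$.

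Let $R$ be $\Z_p$, $\hZ$ or $\Z/N\Z$, and let $1\le k<n$. A $k$-dimensional subspace of $R^n$ is an image of $R^k\times\{0\}$ under $\GL_n(R)$, and a $k$-flat is a translate of one. We write $\Gr(R^n,k)$ for the set of these subspaces, $\nu$ for its invariant probability measure, and $\mu$ for the Haar probability measure on $R^n$.

\begin{define}[Besicovitch sets]
An $(n,k)$-Besicovitch set in $R^n$ is a $\mu$-null set that contains a translate of each $U\in\Gr(R^n,k)$.
\end{define}

Such sets are known to exist for $k=1$ over $\Z_p$ and $\hZ$; see \cite{HW}. Dhar~\cite[Theorem 1.3]{Dhar} states that for $k\ge2$ there are none over either ring. This is true over $\Z_p$. Over $\hZ$ the threshold is one dimension higher.

\begin{thm}\label{thm:besi}
There is an $(n,k)$-Besicovitch set in $\hZ^n$ if and only if $k\le2$. For $k\le 2$ it can be taken compact.
\end{thm}

The known results in these settings go back to Dvir's solution~\cite{Dvir} of the Kakeya problem over finite fields. Ellenberg, Oberlin and Tao~\cite{EOT} proved the maximal version of that result. Arsovski~\cite{Ars} settled the $p$-adic Kakeya conjecture, and Dhar~\cite{DharMax} proved the maximal conjecture for lines over $\Z/N\Z$.

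For flats of higher dimension, the least density of a subset of $\F_p^n$ with a $k$-flat in each direction is $1-\Theta_n(p^{1-k})$, by \cite{EOT} and \cite{KLSS}. Our example for $k=2$ is the product over the primes of the sets constructed in those papers. It is null because $\sum 1/p$ diverges. The step of \cite[Section 3]{Dhar} that fails over $\hZ$ is the Littlewood--Paley decomposition. The part of a function made of characters with orders in $[(i+1)!,(i+2)!)$ is treated there as periodic modulo $(i+2)!$, but these orders need not divide $(i+2)!$. The case $k\ge3$ is deduced in \cite{Dhar} from $k=2$, so it needs a new proof as well.

One can also ask only for a large intersection with a flat in each direction. Suppose that these intersections have relative measure at least $\delta^k$. Over finite fields the set then has density at least $c_n\delta^n$~\cite{EE,DDL}, and the same bound is conjectured over $\Z_p$ and $\hZ$ in \cite[Conjecture 1.5]{Dhar}. The correct exponent over $\hZ$ is larger than $n$.

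\begin{thm}\label{thm:quant}
Let $3\le k<n$ and $0<\delta\le1$. Suppose that each $U\in\Gr(\hZ^n,k)$ has a translate in which the Borel set $S$ has relative measure at least $\delta^k$. Then
$$\mu(S)\ge c_n\,\delta^{k(n-1)/(k-1)},$$
with $c_n>0$. For every $\delta$ there is such a set with $\mu(S)\le C_n\,\delta^{k(n-1)/(k-1)}$.
\end{thm}

\subsection{Maximal operator bounds for flats}

For a Borel function $f$ on $R^n$ and $U\in\Gr(R^n,k)$, put
$$\cN^kf(U)=\sup_{a\in R^n}\int_U|f(a+x)|\,dx,$$
where $dx$ is the Haar probability measure on $U$. All norms are taken with respect to probability measures. The main theorem of \cite{Dhar} is an $L^{n-1}\to L^{n-1}$ bound for $\cN^2$, and an $L^{n/k}\to L^n$ bound for $\cN^k$ is conjectured there. Our main theorem decides every bound of this form over $\hZ$.

\begin{thm}[All norm bounds for $\cN^k$ over $\hZ$]\label{thm:main}
Let $1\le k<n$, $1\le r<\infty$ and $1\le s\le\infty$. There is a constant $C$ with $\|\cN^kf\|_s\le C\|f\|_r$ for all Borel $f$ on $\hZ^n$ if and only if
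$$k\ge3,\qquad r>r_0:=\frac{n-1}{k-1},\qquad s\le kr.$$
Moreover, for $k\ge3$ every Borel set $S\subseteq\hZ^n$ satisfies the endpoint estimate
\begin{equation}\label{eq:endpoint}
\int_{\Gr(\hZ^n,k)}(\cN^k\Ind_S)^{kr_0}\,d\nu\le C_n\,\mu(S)^k .
\end{equation}
\end{thm}

Equivalently, \eqref{eq:endpoint} says that $\cN^k$ maps the Lorentz space $L^{r_0,1}$ to $L^{kr_0}$.

A bound over $\hZ$ cannot afford to lose a fixed factor at each prime. We therefore need to know the $p$-adic norms very accurately. Let $A_p(r,s)$ be the norm of $\cN^k$ from $L^r(\Z_p^n)$ to $L^s$, and put
$$\gamma=\gamma(r)=\frac{kr-n}{r-1},\qquad d=n-k+1 .$$
For $k\ge2$ the function $\gamma$ is increasing, with $\gamma(n/k)=0$, $\gamma(r_0)=1$ and $\gamma(d)=k-1$. Throughout the paper, the constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $n$ and on the exponents fixed in the statement. They never depend on $p$.

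\begin{thm}[The norm of $\cN^k$ over $\Z_p$]\label{thm:padic}
Let $2\le k<n$, $n/k<r<\infty$ and $1\le s\le kr$. For all primes $p$,
$$A_p(r,s)-1\asymp p^{-\min(\gamma,\,k-1)}.$$
If $r<d$, then $A_p(r,s)=1+(1-\frac1r+o(1))\,p^{-\gamma}$ as $p\to\infty$.
\end{thm}

For the remaining exponents with $r<\infty$ the norm is infinite, by the usual examples (see Section~\ref{sec:examples}). The next corollary measures by how much the $L^{n-1}$ bound for $\cN^2$ fails to be uniform over $\Z/N\Z$.

\begin{cor}\label{cor:N}
For $k,r,s$ as in Theorem~\ref{thm:padic}, the logarithm of the norm of $\cN^k:L^r((\Z/N\Z)^n)\to L^s$ is comparable to $\sum_{p\mid N}p^{-\min(\gamma,k-1)}$. In particular, the norm of $\cN^2:L^{n-1}\to L^{n-1}$ is $(N/\varphi(N))^{\Theta_n(1)}$, where $\varphi$ is Euler's function.
\end{cor}

\subsection{Proof overview}

The only Kakeya estimate we import is the bound of \cite{DharMax} for lines over $\Z/p^L\Z$. As in \cite{Bou,Obe,EOT,Dhar}, projecting and applying it gives bounds for flats that lose a power of $L$. From there the proof has four steps.

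First we remove the loss at $s=kr$. A set that comes close to violating the bound concentrates on cosets of open subgroups. We sort these subgroups into clusters, each of which involves few scales. This gives a bound uniform in $p$. It also shows that, for large $p$, a function that does at least as well as a constant is close to a multiple of the indicator of one coset.

Second, we study functions close to a constant. Here we need the sharp bound for the largest deviation of the averages of a function over parallel flats. We obtain it by comparing a flat with its hyperplanes, following an idea of Dhar and Dvir~\cite{DD}.

Third, we show that for $r<d$ the main gain over a constant function comes from a spike on one residue class modulo $p$. Such a class has measure $p^{-n}$ in the space and $p^{-k}$ in a flat through it. Proposition~\ref{prop:local} compares every function with this model, with an error that is summable over the primes when $k\ge3$ and $r$ is near $r_0$.

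Finally, this comparison can be applied one prime at a time. It reduces \eqref{eq:endpoint} to an elementary inequality between $\sum_q q^{-k}F_q$ and $\sum_q q^{-n}F_q^r$ for numbers $F_q\in[0,1]$. The exponent $r_0$ comes from comparing the tails of $\sum q^{-k}$ and $\sum q^{-n}$.

\subsection{Organization}
Section~\ref{sec:prelim} contains preliminaries and the bounds with losses. Sections~\ref{sec:uniform}, \ref{sec:deviation} and \ref{sec:local} carry out the first three steps. Section~\ref{sec:proofs} gives the examples and proves the results stated above.

\section{Preliminaries}\label{sec:prelim}

\subsection{Facts about the $p$-adic and profinite integers}

We have $\Gr(\hZ^n,k)=\prod_p\Gr(\Z_p^n,k)$, with the product measure. A locally constant function on $\hZ^n$ depends on finitely many primes.

It is enough to prove our upper bounds for nonnegative locally constant functions and for clopen sets. Indeed, a Borel set lies in an open set of almost the same measure, and $|f|$ has a lower semicontinuous majorant of almost the same $L^r$ norm. These are increasing limits of clopen sets and of locally constant functions, and $\cN^k$ commutes with increasing limits. (For Borel $f$ the superlevel sets of $\cN^kf$ are analytic, hence $\nu$-measurable.)

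\emph{Until the end of Section~\ref{sec:local} we work over $\Z_p$, functions on $\Z_p^n$ are locally constant, and $2\le k<n$ unless we say otherwise.} We abbreviate $\cN^k$ to $\cN$ and write $\E$ for the mean.

For a closed subgroup $H$, let $P_Hf(x)$ be the mean of $f$ on $x+H$. These operators are contractions on every $L^q$, and $P_HP_{H'}=P_{H+H'}$. We write $P_u$ for $P_{\Z_pu}$ and $\Pi_L$ for $P_{p^L\Z_p^n}$. A function has \emph{level} $L$ if $\Pi_Lf=f$. Besides $\cN f(U)=\|P_U|f|\|_\infty$ we use the sublinear operator
$$\cM f(U)=\|P_Uf-\E f\|_\infty .$$

The following descriptions of $\nu$ all come from invariance.
\begin{itemize}
\item Let $\cB$ be the set of $n\times k$ matrices over $\Z_p$ of rank $k$ modulo $p$. It has measure at least $2^{-k}$, and the column span of a random element of $\cB$ has law $\nu$.
\item After a permutation of coordinates, each $U$ is a graph $\{(t,\sum_i t_iu_i):t\in\Z_p^k\}$ with $u_i\in\Z_p^{n-k}$. This gives $\binom nk$ charts of equal measure. In each chart the $u_i$ are independent and uniform.
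\item A random pair $W\subset U$ of given dimensions can be chosen in either order. Given $W$, the subspace $U/W$ of $\Z_p^n/W$ is uniformly distributed.
\end{itemize}

We will often rescale an open subgroup to the whole space. The change of variables is a $p$-adic form of a formula of Furstenberg and Tzkoni~\cite{FT}.

\begin{lem}[Rescaling]\label{lem:rescale}
Let $1\le k<n$, and let $V=T\Z_p^n$ be an open subgroup of $\Z_p^n$, where $T$ is an $n\times n$ matrix. For $U\in\Gr(\Z_p^n,k)$ put $J_V(U)=[U:U\cap V]^{-1}$ and $\tilde U=T^{-1}(U\cap V)\in\Gr(\Z_p^n,k)$. For measurable $\phi\ge0$,
$$\int\phi(\tilde U)J_V(U)^n\,d\nu(U)=\mu(V)^k\int\phi\,d\nu .$$
In particular $\nu\{J_V\ge\theta\}\le\theta^{-n}\mu(V)^k$. If $f$ is supported on $V$, then $\cN f(U)=J_V(U)\,\cN(f\circ T)(\tilde U)$.
\end{lem}

Note that $J_V(U)=1$ if $U\subseteq V$, and $J_V(U)\le1/p$ otherwise.

\begin{proof}
The $n\times k$ matrices of rank $k$ over $\Q_p$ form the disjoint union of the sets $\cB G$, with one $G$ from each coset $\GL_k(\Z_p)G$ in $\GL_k(\Q_p)$. Hence
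$$\int_{\Q_p^{n\times k}}\psi(X)\,dX=\int_{\cB}\int_{\GL_k(\Q_p)}\psi(YG)\,|\det G|_p^n\,dG\,dY,$$
where $dG$ is the bi-invariant measure giving $\GL_k(\Z_p)$ mass $1$. Let $\psi(TY)=\phi(\operatorname{span}Y)$ for $Y\in\cB$, and let $\psi=0$ off $T\cB$. The left side is $\mu(V)^k|\cB|\int\phi\,d\nu$. If $Y$ spans $U$, then $YG\in T\cB$ exactly when the columns of $YG$ are a basis of $U\cap V$. These $G$ form one coset $G_0\GL_k(\Z_p)$, on which $|\det G|_p=J_V(U)$ and $\psi(YG)=\phi(\tilde U)$. This proves the formula. The last assertion holds because $(a+U)\cap V$ is empty or a coset of $U\cap V$.
\end{proof}

\subsection{Fourier analysis over $\Z_p$}

The operator $P_H$ keeps the characters that are trivial on $H$ and kills the others.

\begin{lem}\label{lem:fourier}
Let $W$ be a random element of $\Gr(\Z_p^l,j)$, where $1\le j<l$. For $i\ge1$,
$$\E_W\|P_W(f-\Pi_{i-1}f)\|_2^2\le p^{-ij}\|f\|_2^2 .$$
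\end{lem}
\begin{proof}
Each character in $f-\Pi_{i-1}f$ has a kernel of measure at most $p^{-i}$. By Lemma~\ref{lem:rescale}, this kernel contains $W$ with probability at most $p^{-ij}$. Now apply Plancherel's theorem.
\end{proof}

\subsection{Maximal bounds at a finite level}

The next theorem is a restatement of \cite[Theorem 1.6]{DharMax}. The short deduction is in the appendix.

\begin{thm}[Dhar]\label{thm:kakeya}
If $l\ge2$ and $f$ is a function of level $L\ge1$ on $\Z_p^l$, then $\|\cN^1f\|_l\le C_l\,L\,\|f\|_l$.
\end{thm}

We iterate this bound as in \cite[Section 4]{EOT}, but in graph coordinates. We use the Riesz--Thorin theorem for mixed norms~\cite{BP} on finite measure spaces: reciprocals of exponents interpolate linearly, and operator bounds geometrically. In a mixed norm the rightmost variable is integrated first.

\begin{lem}\label{lem:lossy}
If $1\le k<n$ and $f$ has level $L\ge1$, then $\|\cN^kf\|_n\lesssim L^k\|f\|_{n/k}$.
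\end{lem}
\begin{proof}
We may assume $k\ge2$ and work over $R=\Z/p^L\Z$. For $g$ on $R\times R^{n-k}$ put $Xg(u,y)=\E_t\,g(t,y+tu)$. By Theorem~\ref{thm:kakeya}, $X$ maps $L^d_tL^d_y$ to $L^d_uL^\infty_y$ with norm $O(L)$. It maps $L^1_tL^a_y$ to $L^\infty_uL^a_y$ with norm $1$ for all $a\in[1,\infty]$. Take $1/a=(j-1)/(k-1)$ and interpolate, giving the two bounds weights $d/n$ and $(k-1)/n$. The result is
\begin{equation}\label{eq:step}
\|Xg\|_{L^n_uL^{n/(j-1)}_y}\lesssim L\,\|g\|_{L^{n/k}_tL^{n/j}_y}\qquad(1\le j\le k).
\end{equation}
For $g$ on $R^j\times R^{n-k}$ put $\cT_jg(u_1,\dots,u_j,y)=\E_t\,g(t,y+\sum_it_iu_i)$. We claim that
$$\|\cT_jg\|_{L^n_{u_1,\dots,u_j}L^\infty_y}\lesssim L^j\|g\|_{L^{n/k}_{t_1,\dots,t_j}L^{n/j}_y}\qquad(0\le j\le k).$$
This is trivial for $j=0$. For $j\ge1$, the operator $\cT_j$ is $X$, acting in $(t_j,y)$, followed by $\cT_{j-1}$. Apply the inductive bound for fixed $u_j$ and take the $L^n_{u_j}$ norm. Since $n\ge n/k$, Minkowski's inequality moves this norm inside the $L^{n/k}_{t_1,\dots,t_{j-1}}$ norm. Then \eqref{eq:step} gives the claim. The case $j=k$, applied to $|f|$ in each chart, is the lemma.
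\end{proof}

The next lemma adapts the smoothing argument of \cite{Bou,Obe,Dhar}. We will need the exact power of $p$.

\begin{lem}\label{lem:smooth}
There is $\rho_0=\rho_0(n,k)\in(n/k,d]$ such that for $n/k<\rho\le\rho_0$ and $L\ge0$,
$$\|\cM(f-\Pi_Lf)\|_1\lesssim(L+1)^kp^{-(L+1)(k-n/\rho)}\|f\|_\rho .$$
\end{lem}
\begin{proof}
Put $f_j=\Pi_jf-\Pi_{j-1}f$ for $j\ge1$, and let $u$ be a random one-dimensional subspace. The estimate
$$\E_u\|P_uf_j\|_b\lesssim j\,p^{-j(1+(n-1)/b-n/a)}\|f\|_a$$
is trivial for $(a,b)=(1,1)$. It follows from Lemma~\ref{lem:fourier} for $(2,2)$ and from Theorem~\ref{thm:kakeya} for $(n,\infty)$. So it holds when $(1/a,1/b)$ lies in the triangle with vertices $(1,1)$, $(\frac12,\frac12)$, $(\frac1n,0)$. The point $(k/n,1/r_0)$ is interior to the edge $1+(n-1)/b-n/a=0$, and this expression is positive at the third vertex. Hence $(1/\rho,1/r_0)$ lies in the triangle for all $\rho$ slightly above $n/k$.

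If $u\subset U$, then $\cM f_j(U)\le\cN^{k-1}(P_uf_j)(U/u)$, where $P_uf_j$ is viewed on $\Z_p^n/u$. Lemma~\ref{lem:lossy} for the pair $(n-1,k-1)$ gives
$$\|\cM f_j\|_1\lesssim j^{k-1}\,\E_u\|P_uf_j\|_{r_0}\lesssim j^kp^{-j(k-n/\rho)}\|f\|_\rho .$$
Sum over $j>L$.
\end{proof}

\section{A uniform bound and its near extremizers}\label{sec:uniform}

We measure the concentration of a clopen set $E$ on cosets by
$$[E]=\sup_{a,V}\frac{\mu(E\cap(a+V))^2}{\mu(V)}=\sup_{V}\mu(V)\|P_V\Ind_E\|_\infty^2,$$
where $V$ runs over open subgroups. This quantity is monotone in $E$, and $\mu(E)^2\le[E]\le\mu(E)$. If $\Ind_E$ has level $L$, the supremum is attained at one of the finitely many $V\supseteq p^L\Z_p^n$.

\begin{lem}\label{lem:inverse}
For each $\sigma>n$ there is $c\in(0,\frac12]$ such that, for all nonempty clopen $E$, open subgroups $V$ and $0<\lambda<1$,
$$\nu\{U\subseteq V:\cN\Ind_E(U)>\lambda\}\lesssim\log^{kn}\Big(2+\frac{\mu(V)}{\mu(E)}\Big)\,\lambda^{-\sigma}\mu(E)^{k-c}[E]^c .$$
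\end{lem}
\begin{proof}
First let $V=\Z_p^n$, and write $m=\mu(E)$. By Lemma~\ref{lem:smooth} there is $1\le L\lesssim\log(2/m)$ such that $f=\Pi_L\Ind_E$ satisfies $\|\cM(\Ind_E-f)\|_1\lesssim m^{k+1}$. The set where $\cM(\Ind_E-f)>\lambda/2$ is then small enough, because $[E]\ge m^2$. It remains to bound the measure of $\Omega=\{\cN f>\lambda/2\}$. Lemma~\ref{lem:lossy} gives
\begin{equation}\label{eq:omega1}
\nu(\Omega)\lesssim L^{kn}\lambda^{-n}m^k .
\end{equation}

Let $D$ be the set of vectors $u\notin p\Z_p^n$ with $\|P_uf\|_\infty>\lambda/2$. Theorem~\ref{thm:kakeya} gives $\mu(D)\lesssim(L/\lambda)^nm$. If $u_1,\dots,u_k$ is a basis of some $U\in\Omega$, then all $u_i$ lie in $D$ and $\|P_{u_2}P_{u_1}f\|_\infty>\lambda/2$. For fixed $u_1$, apply Theorem~\ref{thm:kakeya} to $P_{u_1}f$, which takes values in $[0,1]$. We obtain
$$\nu(\Omega)\lesssim(L/\lambda)^n\mu(D)^{k-2}I,\qquad I=\int_D\|P_uf\|_2^2\,du=\sum_\chi|\hat f(\chi)|^2\mu(D\cap\ker\chi).$$
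Since $\sum_\chi|\hat f(\chi)|^2\le m$, H\"older's inequality gives
$$I^{n+1}\le m^n\sum_\chi|\hat f(\chi)|^2\mu(D\cap\ker\chi)^{n+1}=m^n\int_{D^{n+1}}\|P_{u_0}\cdots P_{u_n}f\|_2^2 .$$
Among any $n+1$ vectors of $\Z_p^n$, one is a $\Z_p$-linear combination of the others: divide a linear dependence by its largest coefficient. Let $H$ be the $\Z_p$-span of $u_1,\dots,u_n$, which is almost surely open. By symmetry,
$$I^{n+1}\le(n+1)m^n\int_{D^n}\mu(D\cap H)\,\|P_Hf\|_2^2 .$$
Now $\mu(D\cap H)\le(\mu(D)\mu(H))^{1/2}$ and $\|P_Hf\|_2^2\le m\|P_H\Ind_E\|_\infty\le m([E]/\mu(H))^{1/2}$. Thus $I\lesssim m\,\mu(D)^{1-c_0}[E]^{c_0}$ with $c_0=1/(2n+2)$, and
\begin{equation}\label{eq:omega2}
\nu(\Omega)\lesssim(L/\lambda)^{kn}m^{k-c_0}[E]^{c_0}.
\end{equation}
A geometric mean of \eqref{eq:omega1} and \eqref{eq:omega2}, with small weight on the second, proves the case $V=\Z_p^n$.

For general $V$, let $E_a$ be the nonempty intersections of $E$ with cosets of $V$. If $U\subseteq V$, then $\cN\Ind_E(U)=\max_a\cN\Ind_{E_a}(U)$. Translating and rescaling $E_a$ gives a set of measure $\mu(E_a)/\mu(V)$ and concentration at most $[E]/\mu(V)$. By Lemma~\ref{lem:rescale} and the first case, the measure we want is
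$$\lesssim\sum_a\log^{kn}\Big(2+\frac{\mu(V)}{\mu(E_a)}\Big)\lambda^{-\sigma}\mu(E_a)^{k-c}[E]^c .$$
Replacing $E_a$ by $E$ in the logarithm costs a factor $O((\mu(E)/\mu(E_a))^{1/2})$. Since $k-c-\frac12\ge1$, we can then sum over $a$.
\end{proof}

We now remove the logarithm. The clusters in the proof are chosen by the region growing method of Leighton and Rao~\cite{LR}.

\begin{prop}\label{prop:refined}
For each $\sigma>n$ there is $c>0$ such that, for all clopen $E$ and $0<\lambda<1$,
$$\nu\{\cN\Ind_E>\lambda\}\lesssim\lambda^{-\sigma}\mu(E)^{k-c}[E]^c .$$
\end{prop}
\begin{proof}
Let $m=\mu(E)>0$, let $\Ind_E$ have level $L$, and let $c$ be as in Lemma~\ref{lem:inverse}. Remove from $E$ its intersection with a coset of level $L$ that attains $[E]$, and repeat with what remains. This partitions $E$ into finitely many sets $S_i\subseteq a_i+V_i$ with
$$w_i:=\mu(S_i)^2/\mu(V_i)=[S_i\cup S_{i+1}\cup\cdots]\le[E].$$
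For $j\ge1$ put $K=2^j$, $I_j=\{i:m/K<w_i\le2m/K\}$ and $E_j=\bigcup_{i\in I_j}S_i$. For $i\in I_j$ we have $\mu(S_i)>m/K$ and $\mu(V_i)\le Km$. Hence $|I_j|\le K$. Also $[E_j]\le2m/K$, and $E_j$ is empty unless $2^{-j}<[E]/m$. We will show that
\begin{equation}\label{eq:Ej}
\nu\{\cN\Ind_{E_j}>\lambda\}\lesssim(\log H)^{2kn}\lambda^{-\sigma}K^{-c}m^k,\qquad H=2K/\lambda .
\end{equation}
Applying this with $\lambda/(2j^2)$ in place of $\lambda$ and summing over $j$ gives $\nu\{\cN\Ind_E>\lambda\}\lesssim\lambda^{-\sigma'}([E]/m)^{c/2}m^k$ for any $\sigma'>\sigma$. As $\sigma>n$ is arbitrary, this suffices.

Fix $j$, and let $I(U)=\{i\in I_j:J_{V_i}(U)\ge1/H\}$. Since $\cN\Ind_{S_i}\le J_{V_i}$, the indices outside $I(U)$ contribute at most $\lambda/2$ to $\cN\Ind_{E_j}(U)$. Make $I_j$ a graph by joining $i$ and $i'$ when $\mu(V_i\cap V_{i'})\ge H^{-n-2}m$. If $i,i'\in I(U)$, then $J_{V_i\cap V_{i'}}(U)\ge H^{-2}$. By Lemma~\ref{lem:rescale}, $I(U)$ is therefore a clique outside a set of measure at most
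$$K^2H^{2n}(H^{-n-2}m)^k\le H^{-2}m^k .$$
We discard this set.

Let $Q$ be the largest power of $p$ not exceeding $H^{n+3}$, possibly $Q=1$. If $i$ and $i'$ are adjacent, then $[V_i:V_i\cap V_{i'}]$ divides $Q$, so $QV_i\subseteq V_{i'}$. In the same way $QU\subseteq V_i$ for $i\in I(U)$.

Give vertex $i$ the weight $\mu(S_i)$. Pick a vertex $i_0$, and let $B_t$ be the ball of radius $t$ about it. These balls have weights in $(m/K,m]$, so for some $t<j$ the weight of $B_{t+1}$ is at most twice that of $B_t$. Record the pair
$$F=\bigcup_{i\in B_{t+1}}S_i,\qquad V=\{x\in\Z_p^n:Q^jx\in V_{i_0}\}.$$
Delete $B_t$, and repeat in the remaining induced graph until it is empty. The recorded sets satisfy $\sum\mu(F)\le2m$ and $[F]\le2m/K$. Also $\mu(V)/\mu(F)\le Q^{jn}K^2$, so $\log(2+\mu(V)/\mu(F))\lesssim\log^2H$.

Suppose that $\cN\Ind_{E_j}(U)>\lambda$ and that $I(U)$ is a clique. It is nonempty, so there is a first stage at which the deleted ball $B_t$ meets it. At that stage $I(U)\subseteq B_{t+1}$, which gives $\cN\Ind_F(U)>\lambda/2$. Moreover $Q^{t+1}U\subseteq V_{i_0}$, so $U\subseteq V$. Summing Lemma~\ref{lem:inverse} over the recorded pairs proves \eqref{eq:Ej}.
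\end{proof}

The passage from sets to functions is the usual Marcinkiewicz argument. It works over $\hZ$ as well.

\begin{lem}\label{lem:marc}
Let $f\ge0$, $E_i=\{2^i\le f<2^{i+1}\}$ and $s>\sigma>0$. If $\nu\{\cN\Ind_{E_i}>\lambda\}\le\lambda^{-\sigma}b_i$ for all $i\in\Z$ and $0<\lambda<1$, then $\|\cN f\|_s^s\lesssim\sum_i2^{is}b_i$.
\end{lem}
\begin{proof}
Choose $\theta>1$ with $\theta\sigma<s$. We have $f\le2^j+\sum_{i\ge j}2^{i+1}\Ind_{E_i}$. So if $\cN f(U)>2^{j+1}$, then $\cN\Ind_{E_i}(U)\gtrsim2^{-\theta(i-j)}$ for some $i\ge j$. Hence $2^{js}\nu\{\cN f>2^{j+1}\}\lesssim\sum_{i\ge j}2^{-(s-\theta\sigma)(i-j)}2^{is}b_i$. Sum over $j$.
\end{proof}

\begin{cor}\label{cor:uniform}
Let $r>n/k$ and $s=kr$. Then $\|\cN f\|_s\lesssim\|f\|_r$. If $f\ge0$ and $\|\cN f\|_s\ge\|f\|_r=1$, then $\mu(V)P_Vf(a)^r\gtrsim1$ for some open subgroup $V$ and some $a$.
\end{cor}
\begin{proof}
Let $f\ge0$ and $\|f\|_r=1$. For nonempty $E_i$ put $x_i=2^{ir}\mu(E_i)$ and $\kappa_i=[E_i]/\mu(E_i)\le1$. Since $\sum x_i\le1$, Proposition~\ref{prop:refined} and Lemma~\ref{lem:marc} give
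$$\|\cN f\|_s^s\lesssim\sum_ix_i^k\kappa_i^c\le\max_ix_i^{k-1}\kappa_i^c\le1 .$$
If the left side is at least $1$, then $x_i\gtrsim1$ and $\kappa_i\gtrsim1$ for some $i$. A coset attaining $[E_i]$ has $\mu(E_i\cap(a+V))\ge\kappa_i\max(\mu(V),\mu(E_i))$. Thus $P_Vf(a)\gtrsim2^i$ and $\mu(V)\gtrsim\mu(E_i)$.
\end{proof}

For large $p$ this coset carries almost everything. The proof is a concentration-compactness argument in the manner of Lions~\cite{Lions}.

\begin{prop}\label{prop:stable}
Let $r>n/k$, $s=kr$ and $\xi>0$. For all sufficiently large $p$, every $f\ge0$ with $\|\cN f\|_s\ge\|f\|_r=1$ satisfies $\mu(V)P_Vf(a)^r\ge1-\xi$ for some open subgroup $V$ and some $a$.
\end{prop}
\begin{proof}
Let $A=\limsup_{p\to\infty}A_p(r,s)^s$, so that $1\le A<\infty$. Take any sequence of such functions $f$ with $p\to\infty$. Let $V=T\Z_p^n$ be given by Corollary~\ref{cor:uniform}, and translate so that $a=0$. Put $\fin=f\Ind_V$, $\fout=f-\fin$ and $g=\mu(V)^{1/r}f\circ T$. Along a subsequence,
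$$\|\cN f\|_s^s\to A'\ge1,\qquad(\E g)^r=\mu(V)P_Vf(0)^r\to\alpha>0,\qquad\|g\|_r^r=\|\fin\|_r^r\to x\in[\alpha,1].$$
We must show that $\alpha=1$.

By Lemma~\ref{lem:rescale}, the integral of $(\cN\fin)^s$ over $\{U\subseteq V\}$ is at most $\|\cN g\|_s^s$. Its integral over the complement is at most $p^{n-s}\|\cN g\|_s^s=o(1)$. On $\{U\subseteq V\}$ we have $\cN f=\max(\cN\fin,\cN\fout)$. Therefore
$$\|\cN f\|_s^s\le\|\cN g\|_s^s+\|\cN\fout\|_s^s+o(1)\le\|\cN g\|_s^s+A(1-x)^k+o(1).$$

Write $g=g_1+g_2$ with $g_1=g\Ind_{g\le\log p}$. Then $\E g_2\to0$, so $\|g_1\|_r^r\ge\alpha-o(1)$ and $\|g_2\|_r^r\le x-\alpha+o(1)$. By Lemma~\ref{lem:smooth} with $L=0$, both $\|\cM g_i\|_1$ decay like a power of $p$. As $\cM g_1\le\log p$, it follows that $\|\cM g_1\|_s\to0$. The function $\cN g_2$ is bounded in $L^s$ and tends to $0$ in $L^1$, hence also in $L^{s-1}$. Now $\cN g\le\E g+\cM g_1+\cN g_2$, and $(t+y)^s\le t^s+y^s+O(y+y^{s-1})$ for $0\le t\le1$ and $y\ge0$. Thus $\|\cN g\|_s^s\le\alpha^k+A(x-\alpha)^k+o(1)$, and
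$$A'\le\alpha^k+A(1-\alpha)^k .$$
Apply this first to a sequence with $A'=A$. Since $k\ge2$ and $\alpha>0$, it forces $\alpha=1$ and $A=1$. For an arbitrary sequence it now gives $1\le\alpha^k+(1-\alpha)^k$, so again $\alpha=1$.
\end{proof}

\section{Deviation of averages over flats}\label{sec:deviation}

Put $\tau=p^{1-k}$. The following bound has the shape of Rosenthal's inequality. Its proof starts from an observation of Dhar and Dvir~\cite{DD} (see also \cite{Lund}): an unbalanced flat has many unbalanced subflats, while a random subflat is rarely unbalanced.

\begin{prop}\label{prop:deviation}
For real $g$ on $\Z_p^n$,
$$\|\cM g\|_1\lesssim\tau^{1/2}\|g\|_2+\tau^{1-1/d}\|g\|_d .$$
\end{prop}
\begin{proof}
By Lemma~\ref{lem:smooth} there is $L=L(n)\ge1$ with $\|\cM(g-\Pi_Lg)\|_1\lesssim\tau\|g\|_d$. So we may assume that all functions in this proof have level $L$.

Let $W$ denote a random $(k-1)$-dimensional subspace of $U$. We use two facts. First, suppose that $\phi_W\ge0$ is invariant under translation by $W$. Theorem~\ref{thm:kakeya} on $\Z_p^n/W\cong\Z_p^d$ gives
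\begin{equation}\label{eq:transfer}
\E_U\Big(\sup_a\E_{W\subset U}P_U\phi_W(a)\Big)^d\le\E_W\E_{U\supset W}\,\cN^1\phi_W(U/W)^d\lesssim\E_W\|\phi_W\|_d^d .
\end{equation}
Second, fix a flat $a+U$ and choose $W\subset U$ and $x\in a+U$ independently. Lemma~\ref{lem:fourier} in this flat gives
\begin{equation}\label{eq:variance}
\E\,P_Wg(x)=P_Ug(a),\qquad\operatorname{Var}P_Wg(x)\le\tau\,P_U(g^2)(a).
\end{equation}

\emph{Step 1: bounded functions.} Let $\Omega_\lambda$ be the set of $U$ with $\cM g(U)>\lambda$ and $\cM g(U)\ge3(\tau\cN(g^2)(U))^{1/2}$. For such $U$ take a flat attaining $\cM g(U)$. By \eqref{eq:variance} and Chebyshev's inequality, $|P_Wg(x)-\E g|>\lambda/2$ with probability at least $5/9$. Apply \eqref{eq:transfer} to the indicator of $\{|P_Wg-\E g|>\lambda/2\}$, and then apply Lemma~\ref{lem:fourier}. This gives
\begin{equation}\label{eq:tail}
\nu(\Omega_\lambda)\lesssim\tau\|g\|_2^2/\lambda^2 .
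\end{equation}
Integrate in $\lambda$, using also $\nu(\Omega_\lambda)\le1$ and $\|g\|_2^2\le\cN(g^2)$. We get $\|\cM g\|_1\lesssim(\tau X)^{1/2}$, where $X=\|\cN(g^2)\|_1$. The same bound for $g^2$ shows that
$$X\le\|g\|_2^2+\|\cM(g^2)\|_1\le\|g\|_2^2+O\big(\|g\|_\infty(\tau X)^{1/2}\big).$$
So $X\lesssim\|g\|_2^2+\tau\|g\|_\infty^2$, and
\begin{equation}\label{eq:bernstein}
\|\cM g\|_1\lesssim\tau^{1/2}\|g\|_2+\tau\|g\|_\infty .
\end{equation}

\emph{Step 2: functions with small support.} Let $f\ge0$ be supported on a set of measure at most $\tau$. We show that
\begin{equation}\label{eq:sparse}
\|\cN f\|_1\lesssim\tau^{1-1/d}\|f\|_d .
\end{equation}
Fix $t>0$ and let $E=\{f>t\}$. Wherever $\cN\Ind_E\ge36\tau$ we have $\cM\Ind_E\ge\frac12\cN\Ind_E\ge3(\tau\cN\Ind_E)^{1/2}$. Thus \eqref{eq:tail} gives $\nu\{\cN\Ind_E>\lambda\}\lesssim\tau\mu(E)/\lambda^2$ for $\lambda\ge36\tau$, and so $\E(\cN\Ind_E-36\tau)_+\lesssim\mu(E)$.

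On a fixed flat, let $Z=P_W\Ind_E(x)$ have mean $z>0$. Put $y=\min(z,\tau)$ and $Z'=yZ/z\le Z$. By \eqref{eq:variance}, $\E Z'^2\le2\tau y$. Hence
$$\E\min(Z,\tau)\ge\E\big(Z'-Z'^2/(4\tau)\big)\ge y/2 .$$
It follows that $z\le72\,\E\min(Z,\tau)+(z-36\tau)_+$, which also holds if $z=0$. Integrating in $t$, we find
$$\cN f(U)\le72\sup_a\E_{W\subset U}P_U\phi_W(a)+\int_0^\infty(\cN\Ind_{f>t}(U)-36\tau)_+\,dt,$$
where $\phi_W=\int_0^\infty\min(P_W\Ind_{f>t},\tau)\,dt$. The number $\phi_W(x)$ is the integral over $[0,\tau]$ of the decreasing rearrangement of $f|_{x+W}$. By H\"older's inequality $\phi_W\le\tau^{1-1/d}(P_W(f^d))^{1/d}$. So \eqref{eq:transfer} bounds the mean of the first term by $O(\tau^{1-1/d}\|f\|_d)$. The second term has mean $O(\|f\|_1)$, and $\|f\|_1\le\tau^{1-1/d}\|f\|_d$. This proves \eqref{eq:sparse}.

\emph{Step 3.} Apply \eqref{eq:bernstein} to the part of $g$ where $|g|\le\tau^{-1/d}\|g\|_d$. The other part is supported on a set of measure at most $\tau$, so \eqref{eq:sparse} and the inequality $\cM\le2\cN$ apply to it.
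\end{proof}

\section{The inequality at one prime}\label{sec:local}

In this section $n/k<r\le d$ and $s=kr$. For $x,h\ge0$ put
$$\Psi(x,h)=(x-p^{-k}h)_+^r+p^{-n}h^r .$$
One should think of $\Psi(x,h)$ as the cost of reaching the average $x$ on a flat with a constant function and a spike of height $h$ on one residue class. H\"older's inequality gives
\begin{equation}\label{eq:holder}
x\le(1+p^{-\gamma})^{1-1/r}\,\Psi(x,h)^{1/r}.
\end{equation}
Set $\rho=\min(r,\rho_0)$, $\beta=k-n/\rho$, $\eta=\min(\beta/2,1/4)$ and
$$c(r)=\min\Big\{\frac{k-1-\gamma}2,\ \eta\Big(\frac1r-\frac1d\Big),\ \frac{\gamma}{2s}\Big\}.$$
The function $c(r)$ is continuous. It is positive for $r<d$, and $c(d)=0$.

\begin{prop}\label{prop:local}
There is $C=C(n,r)$ with the following property. For every prime $p$ and every $f\ge0$ on $\Z_p^n$ there is a locally constant $h:\Gr(\Z_p^n,k)\to[0,\|f\|_\infty]$ such that
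\begin{equation}\label{eq:local}
\|\Psi(\cN f,h)\|_k\le B_p\|f\|_r^r,\qquad B_p=1+Cp^{-\gamma-c(r)} .
\end{equation}
\end{prop}

We begin with functions close to a constant.

\begin{lem}\label{lem:near}
There is $\Delta_0=\Delta_0(n,r)\in(0,1]$ such that \eqref{eq:local} holds with a constant $h\in[0,\|f\|_\infty]$ whenever $f\ge0$ and $\|f\|_r^r\le(1+\Delta_0)(\E f)^r$.
\end{lem}
\begin{proof}
Normalize so that $f=1+g$ with $\E g=0$. The convex function $\Phi(x)=(1+x)^r-1-rx$ is comparable to $x^2$ on $[-1,1]$ and to $x^r$ on $[1,\infty)$. Put
$$\Delta=\|f\|_r^r-1=\E\,\Phi(g),\qquad\eps=p^{-\gamma},\qquad\Lambda=\max(1,\Delta/\eps),\qquad\cR=p^{-c(r)}\eps\Lambda^\theta,$$
where $\theta=\max(\frac12,\frac1r)<1$. Note that $\Delta\le\Lambda\eps\le1$ and $p^{n/r-k}=\eps^{1-1/r}$. Let $Y=\cN f-1\ge0$ and $h_1=\|\Pi_1f\|_\infty$. By Jensen's inequality $p^{-n}\Phi(h_1-1)\le\Delta$. Thus $h_1^r\lesssim p^n\Lambda\eps$, and since $\Phi(h_1-1)\ge h_1^r-rh_1$ we obtain
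\begin{equation}\label{eq:h1}
p^{-k}h_1\lesssim\eps\Lambda^{1/r},\qquad p^{-n}h_1^r\le\Delta+O(\cR).
\end{equation}

\emph{Step 1: we show that}
\begin{equation}\label{eq:first}
\E Y\le p^{-k}h_1+O(\cR).
\end{equation}
Let $M=p^\eta$ and define $t$ by $t^rMp^{-n}=\Lambda\eps$. Then $t\ge1$ and $p^{-k}t=\eps(\Lambda/M)^{1/r}$. Write $g=g'+g''$ with $g''=g\Ind_{g>t}$. The bound $\E\,\Phi(g)\le\Lambda\eps$ implies
\begin{gather*}
\|g'\|_2^2\lesssim\Lambda\eps+t^2Mp^{-n},\qquad\|g'\|_d^d\lesssim t^dMp^{-n},\\
\|g''\|_\rho^\rho\lesssim t^\rho Mp^{-n},\qquad\mu\{g''\ne0\}\lesssim Mp^{-n}.
\end{gather*}
Since $Mp^{-n}\le\tau$ and $d\ge2$, we have $(\tau Mp^{-n})^{1/2}\le\tau^{1-1/d}(Mp^{-n})^{1/d}=p^{-k}M^{1/d}$. Proposition~\ref{prop:deviation} therefore gives
$$\|\cM g'\|_1\lesssim(\tau\Lambda\eps)^{1/2}+\eps\Lambda^{1/r}M^{1/d-1/r}\lesssim\cR .$$
Lemma~\ref{lem:smooth} with $L=1$ gives
$$\|\cM(g''-\Pi_1g'')\|_1\lesssim p^{-2\beta}t(Mp^{-n})^{1/\rho}=p^{-\beta}M^{1/\rho-1/r}\eps\Lambda^{1/r}\le\cR .$$
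As $\cM(\Pi_1g')\le\cM g'$, the function $G=\Pi_1g$ satisfies $\|\cM(g-G)\|_1\lesssim\cR$.

We also have $G\ge-1$ and $\E\,\Phi(G)\le\Lambda\eps$. So we may split $G=G'+G''$ at the same height $t$, with the same bounds. Then $\|\cM G'\|_1\lesssim\cR$, and $G''\le h_1$ is supported on $O(M)$ residue classes modulo $p$. A flat meets each class in relative measure $0$ or $p^{-k}$. The number of these classes met by a translate of $U$ is at most one more than the number of pairs of them whose difference lies in $U$ modulo $p$. Each pair has this property with probability $(p^k-1)/(p^n-1)\le1/p$. Hence
$$\|\cN G''\|_1\le p^{-k}h_1\big(1+O(M^2/p)\big)\le p^{-k}h_1+O(\cR).$$
Finally $\E G'\le0$, so $Y\le\cM(g-G)+\cM G'+\cN G''$. This proves \eqref{eq:first}.

\emph{Step 2: the higher order terms.} Let $h\in\{0,h_1\}$ and $Z=Y-p^{-k}h$. By \eqref{eq:h1} and \eqref{eq:first}, $\E|Z|\lesssim\eps\Lambda^\theta\le\Lambda\eps$. The bounds on $\Phi$ give $\|g\|_r\lesssim(\Lambda\eps)^{1/\max(2,r)}$. Since $Y\le\cN g$, $s>3$ and $k\ge2$, Corollary~\ref{cor:uniform} gives $\E|Z|^s\lesssim(\Lambda\eps)^{3/2}$. By H\"older's inequality between these two moments, $\E Z^2\lesssim(\Lambda\eps)^{1+1/(2s)}$. Now use $(1+z)_+^s\le1+sz+O(z^2+|z|^s)$ and the concavity of $x^{1/k}$. We obtain
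\begin{equation}\label{eq:second}
\|\Psi(\cN f,h)\|_k\le\big(\E(1+Z)_+^s\big)^{1/k}+p^{-n}h^r\le1+r\,\E Z+p^{-n}h^r+O\big((\Lambda\eps)^{1+1/(2s)}\big).
\end{equation}

\emph{Step 3: the choice of $h$.} Let $\Lambda_0>1$ be a large constant. If $\Lambda\ge\Lambda_0$, take $h=0$. Then $\Lambda\eps=\Delta$, and \eqref{eq:second} is at most $1+O(\Lambda_0^{\theta-1}+\Delta_0^{1/(2s)})\Delta$. This is at most $1+\Delta$ for suitable $\Lambda_0$ and $\Delta_0$. If $\Lambda<\Lambda_0$, take $h=h_1$. By \eqref{eq:h1} and \eqref{eq:first}, the bound \eqref{eq:second} is then at most $1+\Delta+O(p^{-c(r)}\eps)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Let $\|f\|_r=1$. The choice $h=0$ works if $\|\cN f\|_s\le1$. By Corollary~\ref{cor:uniform} it also works for bounded $p$, after enlarging $C$. In the remaining case we apply Proposition~\ref{prop:stable} with a small constant $\xi$. After a translation we have a subgroup $V=T\Z_p^n$ with $\mu(V)P_Vf(0)^r\ge1-\xi$.

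Put $\fin=f\Ind_V$, $\fout=f-\fin$ and $x=\|\fin\|_r^r\ge1-\xi$. For small $\xi$, Lemma~\ref{lem:near} applies to $\tilde f=f\circ T$. It gives a constant $h_0\in[0,\|f\|_\infty]$ with
$$\|\Psi(\cN\tilde f,h_0)\|_k\le B_p\,x/\mu(V).$$
Let $h(U)=h_0$ if $U\subseteq V$ and $\cN\fin(U)\ge\cN\fout(U)$, and let $h(U)=0$ otherwise. We claim that
$$\Psi(\cN f(U),h(U))^k\le J_V(U)^n\,\Psi(\cN\tilde f(\tilde U),h_0)^k+2^s\,\cN\fout(U)^s .$$
If $\cN\fout(U)>\cN\fin(U)$, the second term suffices. Otherwise, if $U\subseteq V$, then $\cN f(U)=\cN\tilde f(\tilde U)$ and the left side equals the first term. In the last case $J_V(U)\le1/p$, and by \eqref{eq:holder} the left side is at most
$$(2\cN\fin(U))^s\le4^sJ_V(U)^s\,\Psi(\cN\tilde f(\tilde U),h_0)^k.$$
This is at most the first term once $p^{s-n}\ge4^s$. The claim follows.

Integrating it with Lemma~\ref{lem:rescale} and Corollary~\ref{cor:uniform} gives
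$$\|\Psi(\cN f,h)\|_k^k\le B_p^kx^k+O((1-x)^k)\le B_p^kx+(1-x)\le B_p^k,$$
provided that $\xi$ is small enough.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Examples}\label{sec:examples}

The first example is the quadratic residue construction of Mockenhaupt and Tao~\cite{MT}, lifted to $k$-flats as in \cite[Remark 4.19]{EOT} and \cite{KLSS}.

\begin{lem}\label{lem:example}
Let $p$ be odd and $1\le k<n$. Obtain $S_p$ from $\F_p^n$ by removing the points with
$$x_{d+1}=\dots=x_n=0,\qquad x_1\ne0,\qquad x_1^2+x_2\text{ a non-square}.$$
Then $S_p$ has density $1-\frac12(1-\frac1p)^2p^{1-k}$ and contains a translate of every $k$-dimensional subspace.
\end{lem}
\begin{proof}
We removed $\frac12(p-1)^2p^{d-2}$ points, all in $H=\F_p^d\times\{0\}$. If $U+H\ne\F_p^n$, some translate of $U$ misses $H$. Otherwise $U\cap H$ is spanned by one nonzero vector $u$, and $(a+U)\cap H=a+\F_pu$ for $a\in H$. If $u_1=0$, take $a=0$. If not, scale so that $u=(1,2b,\dots)$ and take $a=(0,b^2,0,\dots,0)$. On this line $x_1^2+x_2=(x_1+b)^2$.
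\end{proof}

We identify $S_p$ with its preimage in $\Z_p^n$. The compact set
\begin{equation}\label{eq:besi}
\Z_2^n\times\prod_{p>2}S_p\subseteq\hZ^n
\end{equation}
contains a translate of every $U=\prod_pU_p$, since the translate can be chosen separately at each prime. Its measure is $\prod_{p>2}(1-\frac12(1-\frac1p)^2p^{1-k})$, which is zero for $k\le2$.

For the second example let $k\ge2$. Call a vector of $\hZ^n$ primitive if no prime divides it. For an integer $q\ge1$, let $\Gamma_q$ be $q$ times the set of primitive vectors. The sets $\Gamma_q$ are disjoint and $\mu(\Gamma_q)=q^{-n}/\zeta(n)$. Each $U$ is a direct summand isomorphic to $\hZ^k$, so $\Gamma_q$ has relative measure $q^{-k}/\zeta(k)$ in $U$. For real $D\ge1$, the set $S=\bigcup_{q\ge D}\Gamma_q$ therefore satisfies
\begin{equation}\label{eq:gcd}
\mu(S)\asymp D^{1-n},\qquad\int_U\Ind_S\asymp D^{1-k}\quad\text{for every }U.
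\end{equation}
In the same way,
\begin{equation}\label{eq:gcdf}
f=\sum_q\frac{q^{k-1}}{\log(2q)}\Ind_{\Gamma_q}\quad\text{lies in }L^{r_0}(\hZ^n)\text{ and has }\cN^kf\equiv\infty .
\end{equation}
Over $\Z_p$ the analogous function equals $p^{jk}/(j+1)$ on $p^j\Z_p^n\setminus p^{j+1}\Z_p^n$. It lies in $L^{n/k}$ and has $\cN^kf\equiv\infty$.

For the third example, over either ring, fix $p$ and let $V=\{x:p^j\mid x_n\}$. Then $\mu(V)=p^{-j}$, and graph coordinates show that $\nu\{U\subseteq V\}\gtrsim p^{-jk}$. Testing on $\Ind_V$ as $j\to\infty$ shows that an $L^r\to L^s$ bound requires $s\le kr$.

\subsection{The norms over $\Z_p$ and $\Z/N\Z$}

\begin{proof}[Proof of Theorem~\ref{thm:padic}]
For the upper bounds we may take $s=kr$. If $r\le d$, Proposition~\ref{prop:local} and \eqref{eq:holder} give
$$A_p(r,kr)\le(1+p^{-\gamma})^{1-1/r}B_p^{1/r}\le1+(1-\tfrac1r)p^{-\gamma}+O(p^{-\gamma-c(r)}).$$
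If $r>d$, then $(\cN f)^{r/d}\le\cN(|f|^{r/d})$ by Jensen's inequality. So $A_p(r,kr)\le A_p(d,kd)\le1+O(p^{1-k})$.

For the lower bounds, let $f=p^{k-\gamma}$ on $p\Z_p^n$ and $f=1$ elsewhere. Then $\cN f\equiv1+p^{-\gamma}-p^{-k}$ and $\|f\|_r^r=1+p^{-\gamma}-p^{-n}$. Since $0<\gamma<k$, this gives $A_p(r,s)\ge1+(1-\frac1r+o(1))p^{-\gamma}$. The indicator of $S_p$ gives $A_p(r,s)-1\gtrsim p^{1-k}$ for odd $p$. For the finitely many primes left over, $f=1+t\Ind_{p\Z_p^n}$ with small $t>0$ shows that $A_p(r,s)>1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:N}]
View $f$ as a function on $\prod_{p\mid N}\Z_p^n$. Then $\cN f$ is at most the result of applying the maximal operators of the factors one after another. Since $kr\ge r$, Minkowski's inequality bounds the $L^r\to L^{kr}$ norm by $\prod_{p\mid N}A_p(r,kr)$. The test functions in the last proof all have level $1$. Their tensor products are therefore functions on $(\Z/N\Z)^n$, and they give the lower bound. For $k=2$ and $r=n-1$ we have $\gamma=1$, and $\sum_{p\mid N}1/p\asymp\log(N/\varphi(N))$.
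\end{proof}

\subsection{The bounds over $\hZ$}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The three conditions are necessary by \eqref{eq:besi}, \eqref{eq:gcdf} and the third example. Their sufficiency follows from \eqref{eq:endpoint}: Lemma~\ref{lem:marc} with $\sigma=kr_0$ gives
$$\|\cN f\|_{kr}^{kr}\lesssim\sum_i(2^{ir}\mu(E_i))^k\le\|f\|_r^{kr}\qquad(r>r_0).$$

It remains to prove \eqref{eq:endpoint}. Since $k\ge3$, we have $\gamma(r_0)=1<k-1$. Hence $n/k<r_0<d$ and $c(r_0)>0$. By continuity we can fix $r\in(n/k,r_0)$, depending only on $n$ and $k$, with
$$\gamma<1<\gamma+c(r).$$
For this $r$ the product $\prod_pB_p$ converges.

\begin{claim}
Let $Q$ be squarefree, and let $f:\prod_{p\mid Q}\Z_p^n\to[0,1]$ be locally constant. There are locally constant functions $F_q:\prod_{p\mid Q}\Gr(\Z_p^n,k)\to[0,1]$, indexed by $q\mid Q$, such that
$$\cN f\le\sum_{q\mid Q}q^{-k}F_q,\qquad\Big\|\sum_{q\mid Q}q^{-n}F_q^r\Big\|_k\le\Big(\prod_{p\mid Q}B_p\Big)\|f\|_r^r .$$
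\end{claim}
\begin{proof}
For $Q=1$ take $F_1=f$. Let $Q=Q'p$, and write points as $(x',x)$ and subspaces as $(U',U)$. For each $x\in\Z_p^n$, the inductive hypothesis applied to $f(\cdot,x)$ gives functions $F'_q(U',x)$ for $q\mid Q'$. There are only finitely many functions $f(\cdot,x)$, so the $F'_q$ can be chosen locally constant. We have
$$\cN f(U',U)\le\sum_{q\mid Q'}q^{-k}\,\cN[F'_q(U',\cdot)](U).$$
Apply Proposition~\ref{prop:local} to each of the finitely many functions $F'_q(U',\cdot)$. Let $F_{pq}(U',\cdot)$ be the resulting $h$, and put
$$F_q(U',U)=\big(\cN[F'_q(U',\cdot)](U)-p^{-k}F_{pq}(U',U)\big)_+ .$$
These functions take values in $[0,1]$ and satisfy the first inequality. For fixed $U'$, the triangle inequality and \eqref{eq:local} give
$$\Big\|\sum_{q\mid Q'}q^{-n}\big(F_q^r+p^{-n}F_{pq}^r\big)\Big\|_{L^k_U}\le B_p\int_{\Z_p^n}\sum_{q\mid Q'}q^{-n}F'_q(U',x)^r\,dx .$$
Take the $L^k$ norm in $U'$, move it inside the integral, and use the inductive hypothesis.
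\end{proof}

Apply the claim to $f=\Ind_S$ with $S$ clopen, and put $G=\sum_qq^{-n}F_q^r$. Then $\|G\|_k\lesssim\mu(S)$. We show that $\cN f\lesssim G^{1/r_0}$ pointwise. This is clear where $G=0$ or $G\ge1$. Elsewhere we split the sum as in Hedberg's inequality~\cite{Hed}, at $D=G^{-1/(n-1)}>1$. Use H\"older's inequality for $q\le D$ and $F_q\le1$ for $q>D$. Since $\gamma<1$,
$$\cN f\le G^{1/r}\Big(\sum_{q\le D}q^{-\gamma}\Big)^{1-1/r}+\sum_{q>D}q^{-k}\lesssim G^{1/r}D^{(n-1)/r-(k-1)}+D^{1-k}=2G^{1/r_0}.$$
Hence $\int(\cN f)^{kr_0}\,d\nu\lesssim\|G\|_k^k\lesssim\mu(S)^k$.
\end{proof}

\begin{proof}[Proofs of Theorems~\ref{thm:quant} and \ref{thm:besi}]
If $\cN^k\Ind_S\ge\delta^k$ everywhere, then \eqref{eq:endpoint} gives $\mu(S)\gtrsim\delta^{kr_0}$. The matching example is \eqref{eq:gcd} with $D$ a small multiple of $\delta^{-k/(k-1)}$, or the whole space if this makes $D<1$. This proves Theorem~\ref{thm:quant}. Every null set lies in a Borel null set, so the case $\delta=1$ rules out $(n,k)$-Besicovitch sets for $k\ge3$. For $k\le2$ the set \eqref{eq:besi} is one.
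\end{proof}

\appendix
\section{Proof of Theorem~\ref{thm:kakeya}}

Let $g$ be a nonzero function from $(\Z/p^L\Z)^l$ to the nonnegative integers, and put $g^*=p^L\cN^1g$. Theorem 1.6 of \cite{DharMax} states that
$$\sum_xg(x)^l\ge\Big(2\big\lceil\log_p\max_ug^*(u)+\log_pl\big\rceil\Big)^{-l}\,\E_u\,g^*(u)^l .$$
Let $f\ge0$ have level $L$ and $\|f\|_l=1$, so that $f\le p^L$. The function $g=\lceil f\rceil$ satisfies $\|g\|_l\le2$ and $1\le g^*\le p^{2L}$. Dividing the inequality above by $p^{Ll}$ gives
$$\|\cN^1f\|_l\le\|\cN^1g\|_l\le4\big(2L+\lceil\log_2l\rceil\big)\le C_l\,L .$$

\end{document}
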